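\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PCC}{PCC}
\DeclareMathOperator{\CDF}{CDF}
\DeclareMathOperator{\AC}{C}
\DeclareMathOperator{\PC}{PC}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\conj}[1]{\overline{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Unimodular Sequences with Peak Sidelobe Level $n^{o(1)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ranging and synchronization call for sequences whose terms have magnitude $1$ and whose off-peak aperiodic autocorrelations are all small.
The largest of these in magnitude, the peak sidelobe level, is at least $1$.
For the best infinite families in the literature, such as the Frank sequences, it grows like the square root of the length $n$.
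We prove that for every $\epsilon>0$ and all sufficiently large $n$ there is a unimodular sequence of length $n$ with peak sidelobe level at most $n^\epsilon$.
The optimal exponent is therefore $0$ rather than $1/2$.
The terms can be taken to be $\lceil\sqrt n\,\rceil$th roots of unity.
We also obtain codebooks of polynomially many such sequences in which all crosscorrelations are at most $n^{1/2+\epsilon}$ in magnitude, so that both exponents are optimal at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sequences, codebooks, and correlation}

A {\it unimodular sequence of length $n$} is a function $f\colon\Z\to\C$ with $|f_k|=1$ for $0\le k<n$ and $f_k=0$ otherwise.
It is {\it $m$-ary} if its nonzero terms are $m$th roots of unity.
A {\it codebook} is a finite set of sequences.
For summable $f$ and $g$, the {\it aperiodic correlation} at shift $t$ is
\[
\AC_{f,g}(t)=\sum_{k\in\Z}f_{k+t}\conj{g_k}.
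\]
The {\it peak sidelobe level} and the {\it peak crosscorrelation} are
\[
\PSL(f)=\max_{t\ne0}|\AC_{f,f}(t)|,\qquad \PCC(f,g)=\max_t|\AC_{f,g}(t)|.
\]
The {\it demerit factor} of a unimodular codebook $F$ of length $n$ is $\CDF(F)=(n|F|)^{-2}\sum_{f,g\in F}\sum_t|\AC_{f,g}(t)|^2$, which is at least $1$.

\subsection{Earlier work}

A unimodular sequence of length $n>1$ has $|\AC_{f,f}(n-1)|=1$, so $\PSL(f)\ge1$.
Golomb and Scholtz \cite{GS} began the study of the sequences that attain this bound, the generalized Barker sequences.
Computer searches have found them for all lengths up to $70$ \cite{BF,NC}.
What has been proved for large $n$ is very far from this.
Turyn \cite{Turyn} showed that the Frank sequences have peak sidelobe level asymptotic to $\sqrt n/\pi$, and Mow and Li \cite{ML} obtained about $0.48\sqrt n$ for the Chu sequences; see the survey \cite{Schmidt}.
We know of no published bound of the form $n^{1/2-c}$ with $c>0$.
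For binary sequences, even $O(\sqrt n)$ was reached only recently, by Kasugai \cite{Kasugai}.

The ultraflat polynomials of Kahane \cite{Kahane} and of Bombieri and Bourgain \cite{BB}, and their binary counterparts \cite{OpenAI}, have nearly constant power spectrum.
The error bounds in those papers are too large to give a peak sidelobe level below $\sqrt n$.

For codebooks, Castello, Katz, King, and Olavarrieta \cite{CKKO} ask that the peak correlations and the demerit factor be small together.
Their binary codebooks from cyclotomy have a fixed number of sequences, peak sidelobe levels and peak crosscorrelations $O(\sqrt n\log n)$, and demerit factor tending to $1+1/(6|F|)$.
Liu and Liu \cite{LL} give polyphase codebooks in which, for a fixed number of sequences, both peak measures are $O(\sqrt n)$.

\subsection{Results}

Our main result, proved as Theorem \ref{main-again}, is that the Barker bound can be met up to a factor $n^{o(1)}$.

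\begin{theorem}\label{main}
For every $\epsilon>0$ and all sufficiently large $n$, there is a unimodular sequence $f$ of length $n$ with $\PSL(f)\le n^\epsilon$.
\end{theorem}

The second result, proved in Section \ref{books}, concerns codebooks and finite alphabets.

\begin{theorem}\label{codebook}
For every $\epsilon>0$ there is $c>0$ such that, for all sufficiently large $n$, there is a unimodular codebook $F$ of length $n$ with $|F|\ge n^c$ and
\[
\PSL(f)\le n^\epsilon,\qquad \PCC(f,g)\le n^{1/2+\epsilon}\qquad(f,g\in F,\ f\ne g).
\]
For any $m\ge3$ the codebook can be made $m$-ary, at the cost of adding $O(\sqrt{n\log n}/m)$ to both bounds.
\end{theorem}

In particular, Theorem \ref{main} holds for $\lceil\sqrt n\,\rceil$-ary sequences, which is the alphabet size of the Frank sequences.
The identity $\sum_t|\AC_{f,g}(t)|^2=\sum_t\AC_{f,f}(t)\conj{\AC_{g,g}(t)}$ shows that the unimodular codebooks have $\CDF(F)\le1+2n^{2\epsilon-1}$.
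It also shows that two sequences with peak sidelobe level $o(\sqrt n)$ have $\PCC(f,g)\ge(1-o(1))\sqrt{n/2}$, so neither exponent can be lowered.

These are asymptotic results, and the lengths at which they take effect are far beyond practical ones.
They do not decide whether long generalized Barker sequences exist, and they give no improvement for a fixed alphabet.

\subsection{The construction in outline}

We start from interleaved chirps with a flat total power spectrum.
The resulting sequence is essentially unimodular, except for about $\sqrt n$ terms at each end.
Making these terms unimodular adds components of short duration, whose correlations with the chirps are about $n^{1/4}$.
We cancel those correlations by two kinds of reflection.
The first-order effect of a weak component on the power spectrum is cancelled by a second component at the same frequency, placed symmetrically in time about a chirp.
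Its first-order effect on the magnitudes of the terms is cancelled by a second component at the same time, placed symmetrically in frequency.
If the chirp rates are in the ratio $2:1:2$, three reflections bring a short component back to the end of the sequence, where it can fill an interval left empty for it.

The energy of the weak components has to be taken from the chirps.
This displaces the chirps by about $\sqrt n$ terms and would spoil the reflections.
We correct the displacement with further weak components, which travel around closed cycles of reflections and whose energy we are free to choose.

Several ingredients are classical.
Shaping a spectrum by stationary phase is standard in radar design \cite{Fowle}, and completing a chirp-like sequence to a unimodular one is the plan of \cite{Kahane,BB}.
The reflections are forms of Wheeler's paired echoes \cite{Wheeler}.
Our completion uses the Bessel-function corrugation of Nash--Kuiper theory, as in \cite{CDS}.
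Rounding flat polynomials to roots of unity goes back to Beck \cite{Beck}.

\subsection{Organization of this paper}

Section \ref{prelim} sets up the notation and basic tools.
Section \ref{layouts} arranges the chirps so that every reflection we need is available.
Section \ref{ends} treats the two ends of the sequence, and Section \ref{delays} determines the positions and energies of the weak components.
Section \ref{correlation} proves both theorems.

\section{Preliminaries}\label{prelim}

In this section we fix parameters, describe sequences by vector-valued spectra, and introduce the periodic sequences used to interleave the chirps.

\subsection{Parameters}

Write $e(x)=\exp(2\pi ix)$ and $\Z_a=\Z/a\Z$.
Let $M$ be a sufficiently large fixed power of $11$.
Fix a sufficiently small $\epsilon>0$, let $n$ be large, and choose a prime $p\equiv1\pmod3$ in $[n^\epsilon,2n^\epsilon]$.
Put
\[
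Q=4Mp,\quad q=3Q,\quad N=\frac n{qQ},\quad \delta=N^{-1/4},\quad
\Lambda=\log N,\quad J=\Bigl\lceil\frac{3\log n}{\log\log n}\Bigr\rceil.
\]
We write $A\lesssim B$ if $|A|\le Cq^cB$, where $C$ may depend on $\epsilon$ but {\it $c$ is absolute}.
In a bound for a $j$th derivative, $c$ is replaced by $c(j+1)$, and $C$ may also depend on $j$.
Our goal is $\PSL(f)\lesssim1$.
Since $\epsilon$ is small, every quantity below that is $\lesssim\delta$ tends to $0$.

Let $S(B)$ denote the smooth functions on an interval whose derivatives of all orders $j\ge0$ are $\lesssim B$.
These classes behave in the usual way under products, under composition, and under inversion of maps in $S(1)$ whose derivative is $\gtrsim1$ in magnitude.
A {\it phase factor} is a unimodular member of $S(1)$.
It has the form $e(\vartheta)$ with $\vartheta\in S(1)$ real.
So it has a square root that is a phase factor, and it can be extended from a slightly smaller interval by cutting off $\vartheta$.

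\subsection{Spectra and waves}

Let $G=\Z_q$; its elements are called {\it classes}.
For $v,v'\in\C^G$, put $\PC_{v,v'}(t)=\sum_{r\in G}v_{r+t}\conj{v'_r}$.
A {\it spectrum} is a bounded, compactly supported, measurable function $W\colon\R\to\C^G$.
It defines functions and a sequence by
\[
\check W_r(x)=\sqrt N\int W_r(\omega)e(Nx\omega)\,d\omega,\qquad h_k=\check W_{k\bmod q}(k/n).
\]
We call $x$ {\it time} and $\omega$ {\it frequency}.
The sequence is unchanged if part of $W$ is moved from $\omega$ to $\omega-Q$ and its $r$th entries are multiplied by $e(r/q)$.
We call this {\it transport}.
When $W$ is supported in an interval of length $Q$, Parseval's identity on each class gives
\begin{equation}\label{parseval}
\AC_{h,h}(t)=NQ\int\PC_{W(\omega),W(\omega)}(t)\,e\Bigl(\frac{t\omega}{qQ}\Bigr)d\omega.
\end{equation}

For functions attached to a class $r$, write $F\approx F'$ on a set if the sum of $|F(k/n)-F'(k/n)|$ over the $k\equiv r$ with $k/n$ in that set is $\lesssim1$.
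This allows an error $\lesssim\delta^4$ on $[0,1]$, and also a bounded error on an interval of length $\lesssim\delta^4$.

A {\it wave} is a spectrum $a(\omega)\eta(\omega)e(-N\Theta(\omega))\,v$.
Here $a\ge0$ is its {\it amplitude}, $\eta$ is a phase factor, $X=\Theta'$ is its {\it delay}, and $v\in\C^G$ is its {\it pattern}, with $\|v\|_2^2=3$.
Its {\it mass} is the measure $a^2d\omega$.

\begin{lemma}\label{stationary}
Let $X=\Theta'$ be real on an interval of bounded length, with $\delta^4\lesssim|X'|\lesssim1$ and $X^{(j)}\lesssim|X'|$ for $j\ge2$.
Let $b\in S(1)$ be supported at distance $\gtrsim1$ from the endpoints.
Then
\[
\sqrt N\int b\,|X'|^{1/2}e\bigl(N(x\omega-\Theta)\bigr)d\omega\approx b(X^{-1}(x))\,e(N\phi(x))\quad\text{on }\R,
\]
where $\phi$ is an antiderivative of $X^{-1}$, and the right side is $0$ off the range of $X$.
\end{lemma}

\begin{proof}
After a partition of unity into $\lesssim1$ pieces, $b$ is supported in the middle third of an interval of length $q^{-c}$ on which $|X'|$ is within a factor $2$ of a constant $\rho$.
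Let $x_0$ be a value of $X$ there.
For $|x-x_0|\le\rho$, stationary phase with parameter $N\rho$ \cite[Section 7.7]{Hormander} gives the formula with error $\lesssim(N\rho)^{-1}$.
There are $\lesssim N\rho$ such points $k/n$.
For other $x$, two integrations by parts show that the left side is $\lesssim(N\rho)^{1/2}(N|x-x_0|)^{-2}$, and these bounds have sum $\lesssim1$.
\end{proof}

We also use van der Corput's bound \cite[Lemma 3.2]{GK}: on an interval of bounded length,
\begin{equation}\label{vdc}
\int b\,e(N\Psi)\,d\omega\lesssim\delta^4\qquad\text{if $b\in S(\delta^2)$ and $|\Psi''|\ge1/8$.}
\end{equation}

\subsection{Perfect periodic sequences}

Call $v\in\C^G$ {\it perfect} if $\PC_{v,v}(t)=0$ for $t\ne0$ in $G$.
A vector supported on a coset of a subgroup is perfect exactly when its Fourier transform on that subgroup has constant magnitude.
So two perfect vectors of equal norm on one coset can be joined by a path of such vectors, by interpolating the arguments of their Fourier coefficients.

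Identify $G$ with $\Z_3\times\Z_4\times\Z_M\times\Z_p$, so that $q/2=(0,2,0,0)$.
A {\it fiber} is a coset of $\Z_3$, and a {\it cell} is a coset of $\Z_3\times\Z_4$.
Let $\iota_r$ be $\sqrt3$ times the indicator of $r$.
For $3\nmid c$, let $\gamma^c_r$ be supported on the fiber of $r$, with value $e(cj^2/3)$ at $r+(j,0,0,0)$.
On $\Z_4$ put
\[
u_1=(1,0,0,0),\qquad u_2=(1,0,i,0),\qquad u_4=(-1,1,1,1).
\]
The {\it carrier} with {\it center} $r_*\in G$ and {\it slope} $s\in\{\pm1,\pm2,\pm4\}$ is the vector $P$, supported in the cell of $r_*$, with value $e(sj^2/3)u_{|s|}(l)$ at $r_*+(j,l,0,0)$.
It is unimodular on a coset made of $|s|$ fibers, and its restriction to the fiber of $r_*$ is $\gamma^s_{r_*}$.

We say that $P$ {\it reflects} $v$ to $v'$ if $\PC_{v,P}=\varsigma\PC_{P,v'}$ for a unimodular constant $\varsigma$.
This relation is symmetric in $v$ and $v'$.

\begin{lemma}\label{reflect}
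The vectors $\iota_r$ and $\gamma^c_r$ and all carriers are perfect.
A carrier of slope $\pm2$ remains perfect when its two fibers are scaled by real numbers.
A carrier with center $r_*$ and slope $s$ reflects
\begin{enumerate}[(i)]
\item $\iota_r$ to $\gamma^{s/2}_{2r_*+q/2-r}$ if $s=\pm2$;
\item $\gamma^s_r$ to $\gamma^s_{2r_*-r}$ if $s=\pm4$.
\end{enumerate}
\end{lemma}

\begin{proof}
All correlations factor over the four coordinates of $G$, and perfection is immediate in each.
Take $r_*=0$.
In the last three coordinates, the reflection rules follow from $\conj{u_2(2-l)}=-iu_2(l)$ and $\conj{u_4(-l)}=u_4(l)$.
Now consider the first coordinate.
In (i) we have $s/2\equiv-s\pmod 3$, and completing the square shows that both correlations are $e(-s(t-r)^2/3)$ times a constant of magnitude $\sqrt3$.
In (ii) both are $3$ at $t=r$ and $0$ elsewhere.
\end{proof}

\section{Layouts of carriers}\label{layouts}

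This section is combinatorial.
We define the configurations of carriers that we need, and then show that they can all be present in one arrangement.

\subsection{Pumps and routes}

A {\it layout} is a list of an even number of carriers whose supports partition $G$ and whose slopes alternate in sign, the first being positive.
We divide $[0,Q]$ in this order into {\it bands}, a carrier of slope $s$ receiving a band of length $|s|$.
The {\it nominal delay} is the continuous function that has derivative $1/s$ on that band and runs between $0$ and $1$.
Endpoints of bands are {\it tips}, with $0$ and $Q$ identified.
A tip is {\it initial} or {\it terminal} according as the nominal delay there is $0$ or $1$.
A carrier is {\it based at} $(x,b)$ if $b$ is an integer in its band and the nominal delay at $b$ is $x$.

Let $(c,c',s)$ be $(1,-2,4)$ or $(2,-1,-4)$.
A {\it pump} consists of four carriers $L_1,\dots,L_4$, called {\it lenses}, and four carriers $M_1,\dots,M_4$, called {\it mirrors}, indexed modulo $4$, such that:
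\begin{itemize}
\item the lenses have slopes $c,c',c,c'$ and are based at times $0,1,0,1$;
\item the mirrors have slope $s$ and are based at time $1/2$;
\item the base frequency of $L_i$ is the mean of those of $M_{i-1}$ and $M_i$;
\item twice the center of $M_i$ is the sum of the centers of $L_i$ and $L_{i+1}$.
\end{itemize}
The {\it pattern of a lens} is its restriction to the fiber of its center.
Since $c\equiv c'\equiv s\pmod3$, Lemma \ref{reflect} shows that $M_i$ reflects the pattern of $L_i$ to that of $L_{i+1}$.

Let $\lambda$ have order $3$ in $\Z_p^*$, and define a permutation of $G$ of odd order $3M$ by
\[
\Pi(r_1,r_2,r_3,r_4)=(r_1,r_2,r_3+2,\lambda r_4).
\]
A {\it route from} $(r,b)$ consists of a mirror $R$, a lens $L$, and a mirror $R'$ such that:
\begin{itemize}
\item they have slopes $2,1,2$, and are based at time $0$ and at frequencies $b$, $b+d$, $b+2d$ modulo $Q$, for some integer $d$;
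\item $R$ reflects $\iota_r$ to the pattern of $L$, and $R'$ reflects that pattern to $\iota_{\Pi r}$;
\item each of $L$ and $R'$ is the first lens of a pump.
\end{itemize}
Here $b$ and $b+d$ are taken in $[0,Q)$, and the pattern of $L$ is transported from frequency $b+2d$ into $[0,Q)$ before $R'$ acts on it.

These routes and pumps are of {\it initial upper type}.
For the {\it terminal} types, replace every base time $x$ by $1-x$ and negate all slopes.
For the {\it lower} types, negate all slopes (once more, in the terminal case).
The four types are related by reflecting time or frequency.
We carry out all arguments for the initial upper type; they apply to the others after these reflections.

\subsection{Existence of a suitable layout}

\begin{proposition}\label{layout}
There is a layout with a collection of routes and pumps that has the following properties.
\begin{enumerate}[(i)]
\item For each end (initial or terminal), each $r\in G$, and each integer $b$, there is an integer $\nu$ such that for $0<|j|\le J$ there is a route at that end from $(r,b+j\nu)$, upper if $j>0$ and lower if $j<0$.
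\item Distinct pumps share no carrier, and the first mirror of a route lies in no pump. Routes that share a carrier have the same type and use it in the same role.
\item Let a lens be based at frequency $b$, at distance $d_1$ from the bases of its two mirrors in its pump. If it is the carrier $L$ of a route, let $d_2$ be the step $d$ of that route; otherwise take $j_2=0$. Whenever $2\le|j_1|+|j_2|\le3$, the frequency $b+j_1d_1+j_2d_2$ is, modulo $Q$, the midpoint of the band of a {\it spare} carrier, that is, one of slope $\pm4$ which is neither a lens nor a mirror.
\item If a carrier of a route is based at the tip $b$, then every pump has equally many lenses and mirrors with bands in $[0,b]$.
\item The first band is $[0,1]$, and its carrier is not a lens, mirror, or spare.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it A plan for a pump.}
Relative to $L_1$, base $M_1,\dots,M_4$ at frequencies $a_1,a_2,a_3,-a_1$, where $0<a_3<a_1<a_2$.
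Exactly one lens and one mirror then lie to the left of $L_1$.
The eight base frequencies and the sixteen frequencies in (iii) with $j_2=0$ are distinct linear forms in $a_1,a_2,a_3$.
Fix multiples $a_i$ of $20$ for which their values, all multiples of $10$, are distinct.
We use this plan, with its sixteen spares, when $L_1$ has slope $\pm1$.
When $L_1$ has slope $\pm2$ we dilate the plan by $a_1$.

{\it A random layout.}
Put $\xi_1=(1-\lambda^2)/4$ and $\xi_2=(1-\lambda)/4$ in $\Z_p$.
For $y\in\Z_M$ let $\xi(y)$ be $\xi_1$ if $y\equiv0,2\pmod{11}$, let it be $\xi_2$ if $y\equiv1,3\pmod{11}$, and let it be $1$ otherwise.
For $0\le h<p$, {\it slot} $h$ consists of the interval $[4Mh,4M(h+1)]$ and the $M$ cells whose last two coordinates are $(y,\xi(y)h)$.
By default a slot is filled with $4M$ carriers of slopes $1,-1,1,\dots$, one on each of its fibers.

A {\it label} is either blank, or specifies a role, a type, a position $0\le b_0<4M$, and the first three coordinates of a center.
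At slot $h$ a nonblank label prescribes the following, based at frequency $b=4Mh+b_0$, according to its role:
\begin{itemize}
\item a carrier $R$, and spares at $b\pm a_1$ and $b\pm2a_1$;
\item a carrier $L$ and its pump;
\item a carrier $R'$, its pump, and spares at $b\pm a_1$ and $b\pm2a_1$;
\item spares at $b$ and $b\pm a_1$.
\end{itemize}
All these carriers lie in distinct cells of slot $h$.
The centers in a pump are obtained from that of $L_1$ by adding $11k$ to the third coordinate, with $k=0,2,6,14$ for the lenses and $k=1,4,10,7$ for the mirrors.
This does not change $\xi(y)$, so they do lie in slot $h$.

The number and the spread of the prescribed bands do not depend on $M$.
For large $M$, each prescription therefore extends to a refilling of slots $h-1,h,h+1$ that begins with a positive slope and ends with a negative one.
Indeed, every gap has length at least $2$, so it can be filled by bands of length $1$ and at most one of length $2$, with either parity for the number of bands.
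Put the new carriers of slope $\pm2$ in unused cells.
The remaining fibers are then exactly as many as the new bands of length $1$.

Give the slots independent, uniformly random labels.
Call $h\in[2,p-3]$ {\it active} if its label is nonblank and those of $h\pm1$ and $h\pm2$ are blank.
Refill around every active slot.
The refilled triples are disjoint, so (ii), (iv), and (v) hold.
A given slot in $[2,p-3]$ is active with a given nonblank label with probability $c_0$, an absolute positive constant.

{\it One route.}
Let $r=(r_1,r_2,r_3,r_4)$ and $b=4Mh_1+b_0$.
Choose $y\in\{0,2\}$ with $2y-r_3\not\equiv0,1,2,3\pmod{11}$.
Take $R$ in slot $h_1$ with center $r_R=(0,0,y,\xi_1h_1)$.
Take $L$ with center $2r_R+q/2-r$, which belongs to slot $h_2=2\xi_1h_1-r_4$.
Take $R'$ in slot $h_3=2h_2-h_1$ with center $(y',0,y+1,\xi_2h_3)$.
Give all three the position $b_0$.

Transport multiplies the pattern of $L$ by a character, which only moves its center within its fiber and multiplies it by a unimodular constant.
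Also
\[
2\xi_2h_3-h_2=-\lambda h_2+2\lambda\xi_1h_1=\lambda r_4.
\]
So, by Lemma \ref{reflect}, there is a $y'\in\Z_3$ for which $R'$ reflects that pattern to $\iota_{\Pi r}$.
Hence there is a route from $(r,b)$, with all the spares required in (iii), provided that the seven slots $h_2+l(h_1-h_2)$, $|l|\le3$, are active with specified labels.

{\it All routes.}
Fix an end, $r$, and $b$, and try $\nu=4M\nu_0$ with $\nu_0\in\Z_p$.
The $14J$ slots involved are affine functions of $\nu_0$, with leading coefficients
\[
\tfrac12j\bigl((l+1)+(l-1)\lambda^2\bigr)\qquad(0<|j|\le J,\ |l|\le3).
\]
These are nonzero and distinct modulo $p$, because $A+B\lambda^2\equiv0$ implies $p\mid A^2-AB+B^2$, and $J^2=o(p)$.
So for all but $O(J^2)$ values of $\nu_0$, the slots lie in $[2,p-3]$ at mutual distance at least $5$.
Such a trial succeeds with probability $c_0^{14J}=n^{-o(1)}$.
Each trial involves a label in common with only $O(J^2)$ others, so we can select $p\,n^{-o(1)}$ independent trials.
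They all fail with probability at most $\exp(-n^{\epsilon-o(1)})$.
A union bound over the $2qQ$ choices of end, $r$, and $b$ modulo $Q$ finishes the proof.
\end{proof}

Fix such a layout from now on.

\section{The ends of the sequence}\label{ends}

Our spectrum will be a {\it main spectrum} $U$ plus weak waves.
Here we define $U$ near the tips, and we add the waves that make the ends of the sequence unimodular.
We describe the initial end; the terminal end is obtained by $x\mapsto1-x$.

\subsection{The main spectrum near a tip}\label{tips}

Put
\[
K=q^2,\qquad \ell=K^2\delta^2,\qquad w=\delta^2/K,\qquad D=q^2\ell.
\]
Number the initial tips $1,\dots,I$, and put $t_i=D+(i-\frac12)\ell$, $T=t_{I+1}$, and $T_s=T+\ell\log(|s|K^3)$.
The {\it windows} of a class in a carrier of slope $s$ are $[t_i-\ell/2,t_i+\ell/2]$ for $1\le i\le I$, and a last window $[T-\ell/2,T_s+\Lambda\ell]$.
Let $G_0$ be the subgroup of classes with first coordinate $0$.
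In the central fiber of each carrier choose a {\it resting class} outside $G_0$.

In Section \ref{delays} each tip will be moved by an amount $\lesssim\delta^2$.
Let $\tau$ be the new position of the $i$th initial tip, let $\sigma=|\omega-\tau|$, and let $P$ and $s$ be the carrier and slope on the side of $\tau$ that contains $\omega$.
(For the tip at $0$, first transport the nearby part of the last band.)
For $\sigma\le1/(100J)$ we put $U=e(-N\Theta)V(\omega)$, where $V(\omega)$ is perfect with $\|V\|_2^2=3$ and $\Theta(\tau)=0$.
We choose $V$ and $Y=\Theta'$ smoothly as follows.
\begin{itemize}
\item For $\sigma\le w$, let $Y=t_i$. Let $V$ go from $\iota_r$ to $\iota_{r'}$, where $r$ and $r'$ are the resting classes of the two carriers. It moves first within the fiber of $r$ to a vector $\iota_{r''}$ with $r''\in G_0$, then within $G_0$, and then within the fiber of $r'$.
\item For $w\le\sigma\le2w$, keep $V$ fixed and let $Y$ rise to $T$.
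\item For $2w\le\sigma\le3w$, keep $Y=T$ and move $V$ within the support of $P$ to $P/\sqrt{|s|}$, where it then stays.
\item For $3w\le\sigma\le4w$, let $Y$ rise to meet the function
\[
Y=T_s+\ell\log\bigl(e^{\sigma/(|s|\ell)}-1\bigr),
\]
which we use from $\sigma=4w$ on. Its value there is $T+(\log4+o(1))\ell$.
\item For $3\Lambda\le\sigma/(|s|\ell)\le3\Lambda+1$, pass by a smooth cutoff to
\begin{equation}\label{affine}
Y=T_s+\sigma/|s|,
\end{equation}
which we use for all larger $\sigma$.
\end{itemize}
For $\sigma\le4w$ we can arrange $V^{(j)}=O(w^{-j})$ and $Y^{(j)}=O(q\ell w^{-j})$ for $j\ge1$.
On the rest of each band, $U$ will be $e(-N\Theta)$ times a vector function in $S(1)$ supported on the carrier, and $Y=\Theta'\in S(1)$ will be monotone.
Nothing more about that part is needed for the next lemma.
Put $g=\check U$.

\begin{lemma}\label{window}
For each class $r$ we have $g_r\approx0$ on $(-\infty,D]$ and $|g_r|\approx1$ on $[T_s+\Lambda\ell,T_s+4\Lambda\ell]$.
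On each window,
\[
g_r(x)\approx e(Nbx)\,\eta(x)\,\alpha(x),
\]
where $b$ is an integer, and, as functions of $x/\ell$, $\eta$ is a phase factor and $\alpha\in S(1)$.
For $x\le T+6\ell$ we have $\alpha=O(1/K)$.
For $x\ge T+5\ell$ we have $0<\alpha<1$, and all derivatives of $\alpha$ of positive order with respect to $x/\ell$ are $O(1-\alpha)$.
The function $\alpha$ does not depend on the displacements of the tips or on $U$ away from the tips.
\end{lemma}

\begin{proof}
Split $U$ smoothly into pieces of length $h\asymp w$ where $\sigma\le4w$, and of length $h\asymp\min(\sigma,\ell)$ elsewhere, $\sigma$ being the distance to the nearest tip.
Then $Nh\ell\gg K$.
If $|Y-x|\gg\ell$ on a piece, each integration by parts gains a factor $O(q/K)=O(1/q)$.
Such pieces contribute $O(N^{-A}(1+|x|)^{-2})$ for every fixed $A$, and we discard them.
This proves the first claim.

Near the initial tips, an entry $U_r$ with $r\notin G_0$ is nonzero only at the tip of its own carrier.
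An entry with $r\in G_0$ is nonzero only where $Y=t_i$ at the $i$th tip, and where $Y\ge T$ in its own band.
So on each window only one tip $\tau$ contributes.
Let $b$ be the original position of that tip.
The function $g_r^0(x)=e(-N\tau x)g_r(x)$, with the discarded pieces omitted, is independent of all later choices.
Moreover $e(N(\tau-b)x)$ is a phase factor in $x/\ell$.

For $x\le T+6\ell$ only $\sigma=O(w)$ contributes.
Thus $g^0_r=O(\sqrt Nw)=O(1/K)$, and differentiation under the integral gives $g^0_r\in S(1)$.

For $x\ge T+4\ell$ in the last window, there is one stationary point, and it has $\sigma>10w$.
There
\[
|sY'|=\frac1{1-d},\qquad d=e^{-\sigma/(|s|\ell)}=\frac1{1+e^{(x-T_s)/\ell}}\ge\frac1{2N}.
\]
Rescale the piece around this point to unit length.
The phase becomes $Nh\ell\,\Psi$ with $|\Psi''|\asymp1$ and $\Psi^{(j)}=O(d)$ for $j\ge3$, and the amplitude is constant near the stationary point.
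In the full stationary phase expansion \cite[Theorems 7.7.5 and 7.7.6]{Hormander}, every term after the first then contains a factor $\Psi^{(j)}$ with $j\ge3$.
We take enough terms to make the remainder $O(N^{-3})$.
This shows that $g_r^0$ is a phase factor times $\sqrt{1-d}\,(1+\rho)$, where $\rho$ and its derivatives in $x/\ell$ are $O(d/K)$.
The same argument beyond the window, with $O(1/N)$ in place of $d$, proves the second claim.

Finally, let $\vartheta$ be a continuous argument of $g^0_r$ for $x\ge T+4\ell$.
Let $\chi$ be a smooth cutoff rising from $0$ to $1$ on $[T+4\ell,T+5\ell]$, and put $\alpha=e^{-i\chi\vartheta}g^0_r$.
For $x\ge T+5\ell$ we have $\alpha=\sqrt{1-d}\,|1+\rho|$ and $1-\alpha\asymp d$, which gives the derivative bounds.
\end{proof}

\subsection{Unimodularization}

\begin{lemma}\label{loop}
If $\alpha$ is as in Lemma \ref{window}, or $\alpha=0$, there is a unimodular function $\Gamma(x,\psi)=\sum_{j\in\Z}c_j(x)e(j\psi)$ with $c_0=\alpha$ and $\sum_{|j|>J}|c_j|\le\delta^4$.
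For $0<|j|\le J$, the function $c_j$ has no zeros, and its derivatives in $x/\ell$ are $\lesssim|c_j|$.
\end{lemma}

\begin{proof}
Take $\Gamma=\exp(i\beta\cos2\pi\psi+i\beta'\cos4\pi\psi)$, with real $\beta$ and $\beta'$ depending on $x$.
In terms of the Bessel functions $\calJ_j$,
\[
c_{-j}=c_j=\sum_{l\in\Z}i^{j-l}\calJ_{j-2l}(\beta)\calJ_l(\beta').
\]
Let $\beta_0=2.40\ldots$ be the first zero of $\calJ_0$.
For $j\ge1$ the power series gives $\calJ_j(\beta)=\Phi_j(\beta)(\beta/2)^j/j!$, where $\Phi_j\ge1/5$ on $[0,\beta_0]$ and the $\Phi_j$ are uniformly bounded on compact subsets of $\C$.

Where $0<\alpha<1$, take $\beta'=0$ and $\beta\in(0,\beta_0)$ with $\calJ_0(\beta)=\alpha$.
Then $\beta^2$ is $1-\alpha$ times a smooth positive function of $\alpha\in[0,1]$.
For $x\ge T+5\ell$ the derivatives of $\beta$ are therefore $O(\beta)$, and the claims about $c_j$ follow.

At $(\beta_0,0)$ the partial derivatives of $c_0$ are $-\calJ_1(\beta_0)$ and $-i\calJ_2(\beta_0)$, both nonzero.
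So where $\alpha=O(1/K)$, the inverse function theorem solves $c_0=\alpha$ within $O(1/K)$ of $(\beta_0,0)$.
This agrees with the first choice when $\alpha>0$.
For $1\le j\le J$ and complex $(\beta,\beta')$ within $J^{-3}$ of $(\beta_0,0)$, the term with index $l\ne0$ in $c_j$ is $O(1/J)^{|l|}\calJ_j(\beta_0)$.
Hence $c_j=i^j\calJ_j(\beta_0)(1+o(1))$ there, and Cauchy's estimates give the derivative bounds.

Shifting the contour by $(\log|j|)/(4\pi)$ gives $|c_j|\le e^{O(|j|)}|j|^{-|j|/2}$.
So the tail is at most $n^{-3/2+o(1)}$.
\end{proof}

\subsection{Short waves}\label{short}

Let $E_r=O(q\ell)$ be the sum of $\int(1-|\alpha|^2)\,dx$ over the windows of $r$.
The cycles of $\Pi$ have bounded odd length, so the system
\begin{equation}\label{fill}
h_{\Pi r}+h_r+E_r=D\qquad(r\in G)
\end{equation}
has a solution with $h_r=D/2+O(q\ell)$.
Give class $r$ one more window, $[0,h_r]$, with $\alpha=0$, $\eta=1$, and $b=0$.

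Counting both ends and all classes, there are at most $q^2$ windows.
Assign them distinct primes $p'\in[q^3,2q^3]$, and put $\nu'=p'/(8Jq^3)$.
The numbers $j\nu'$, over all windows and all $1\le j\le J$, lie in $[1/(8J),1/4]$ and differ from one another by at least $q^{-4}$.

Fix a window $[x_0,x_0+h]$ of class $r$, with integer $b$, and take $\nu$ from Proposition \ref{layout}(i).
Parametrize the window by $x=x_0+h/(1+e^{-u})$, and choose $\psi$ with
\[
\psi'(x)=\nu+\nu'+q^{-6}u.
\]
Let $\chi(u)$ be a cutoff equal to $1$ for $|u|\le\Lambda/2$ and $0$ for $|u|\ge\Lambda/2+1$.
For $0<|j|\le J$, put $\omega=b+j\psi'(x)$, and let $X_0(\omega)=x$ on the interval $|u|\le\Lambda/2+3$.
Since $|X_0'|\asymp q^6he^{-|u|}/|j|$, this delay satisfies the hypotheses of Lemma \ref{stationary}.

The $j$th {\it short wave} has delay $X_0$, pattern $\iota_r$, and amplitude $a=\chi|c_j|\,|X_0'/3|^{1/2}$.
By Lemma \ref{stationary} we can choose its phase factor so that its transform on class $r$ is $\approx e(Nbx)\eta\chi c_je(Nj\psi)$.
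The part of the window where $\chi\ne1$ has length $\lesssim\delta^4$.
So on the window
\begin{equation}\label{completed}
g_r+(\text{transforms of its short waves})\approx e(Nbx)\,\eta\,\Gamma(x,N\psi),
\end{equation}
and the right side is unimodular.
By Lemma \ref{loop}, and since $|X_0'|\lesssim\delta^4$ where $\chi$ varies,
\begin{equation}\label{tame}
a\in S(\delta),\qquad a^{(k)}\lesssim a+\delta^2\quad(k\ge1).
\end{equation}

We attach this wave to the route from $(r,b+j\nu)$.
Its frequencies exceed $b+j\nu$ by $j\nu'+O(q^{-5})$, so short waves whose routes share a carrier are well separated.
If its total mass is $\mathfrak m$, we reserve for it a time interval of length $3\mathfrak m$ in class $\Pi r$.
By Parseval's identity for $\Gamma$, the lengths reserved by one window sum to $\int(1-|\alpha|^2)\,dx$, with error $\lesssim\delta^4$.
By \eqref{fill}, the intervals reserved in a class $r$, laid end to end from $h_r$, fill $[h_r,D]$ up to a length $\lesssim\delta^4$.

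\section{Delays and masses}\label{delays}

We now determine the remaining weak waves, apart from their phase factors, and the delay $Y$ of the main spectrum.

A {\it ripple} on a lens is a pair of {\it long waves} that have the pattern of the lens and the same mass as a function of their delay.
We require the {\it lens condition}: the frequencies at which they have delay $x$ have mean $Y^{-1}(x)$, where $Y$ is taken on the band of the lens.
The two long waves lie in the bands of the two adjacent mirrors.

Each short wave is accompanied by a ripple on $L$ and by an {\it echo}, a wave with pattern $\iota_{\Pi r}$ in the band of $R'$.
Each pump has one ripple on each of its lenses.
So the weak waves come in {\it pairs} at the mirrors.
We want each pair, with delays $X,\tilde X$ and amplitudes $a,\tilde a\in S(\delta)$, to satisfy the {\it mirror condition}
\begin{equation}\label{mirror}
X+\tilde X-2Y\in S(\delta^4),\qquad a-\tilde a\in S(\delta^2).
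\end{equation}

\subsection{Conservation of energy}

Consider a carrier of slope $s$.
Let $d\mu$ be the mass, as a measure in time, of all long waves in its ripples.
Let $dm_*$ be the mass, as a measure in frequency, of all weak waves in its band; an echo is counted with the mass of its partner.
Away from the tips we define $Y$ by continuing \eqref{affine} according to
\begin{equation}\label{balance}
s\,dY=d\omega+d\mu-dm_*,
\end{equation}
with masses accumulated in the direction of increasing $\omega$.
This matches the formula at the other tip exactly when the band has length
\begin{equation}\label{length}
|s|(1-2T_s)-\int d\mu+\int dm_*.
\end{equation}

We fix the total masses in advance.
Choose a nondecreasing $B$ with $B(0)=0$ and $B(x)=x$ on $[1/(10J),1/3]$, such that $\sqrt{B'}\in S(1)$ is supported in $[1/(20J),1/2]$.
Let $\kappa$, with $\delta^2\le\kappa\lesssim\delta^2$, be a constant to be chosen below.
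The waves that accompany a short wave have the same total mass as it does.
Every ripple of a pump has total mass $|c|\kappa B(1)$, where $c$ is the slope of the first lens.

The lengths \eqref{length} then sum to $Q-\Delta$, with $\Delta\lesssim\delta^2$.
On the first band we add to $dm_*$ a fictitious term $\Delta\chi_0\,d\omega$, where $\chi_0\ge0$ is a fixed smooth function with integral $1$ supported in $[1/3,2/3]$.
We shall see at the end that $\Delta$ is negligible.
The bands, with their new lengths, now tile $[0,Q]$, and this fixes the displacements of the tips.

A pump shortens the bands of its lenses and lengthens those of its mirrors, all by the same amount.
By Proposition \ref{layout}(iv), {\it neither $\Delta$ nor the displacement of a tip at which a carrier of a route is based depends on $\kappa$}.

In the next two proofs, the frequency in each band is measured from its base frequency.

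\subsection{Routes}

\begin{lemma}\label{route}
We can choose $\kappa$, the masses of the pump ripples on all carriers $L$ and $R'$, and the ripples and echoes that accompany the short waves, so that the lens and mirror conditions hold along every route.
The transform of each echo has magnitude $\approx1$ on its reserved interval and is $\approx0$ elsewhere.
The mass density of each of these pump ripples has its square root in $S(\delta)$.
\end{lemma}

\begin{proof}
On each $R'$, let the pump ripple have mass $2\kappa B(2x)$ up to time $x$.
On each $L$, denote the corresponding function by $\mu_0(x)$; it is to be determined.

Fix a short wave, with frequency $z$, delay $X_0(z)$, amplitude $a(z)$, and accumulated mass $m(z)$.
Its three companions are parametrized by $z$, each with accumulated mass $m(z)$.
By \eqref{affine} and \eqref{balance}, the main delays at the relevant frequencies $z$, $z'$, $z''$ of $R$, $R'$, $L$ satisfy
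\begin{align*}
2Y_R&=z+o-2m,\\
2Y_{R'}&=z'+o'+4\kappa Y_{R'}-2m,\\
Y_L&=z''+o''+2m+\mu_0(Y_L).
\end{align*}
The constants $o,o',o''$ collect the terms $T_s$, the displacements of the tips, and the masses belonging to short waves with smaller $|j|\nu'$.
They are $\lesssim\delta^2$ and do not depend on $\kappa$.

Let the reserved interval begin at $x_1$.
Define the delay $X_1$ of the echo, the delay $X$ of both long waves, and the frequency $z'$ of the pair at $R'$ by
\begin{gather*}
X_1=x_1+3m+3\delta^4z,\qquad X=z+o-2m-X_0,\\
z'=(1-2\kappa)(X+X_1)-o'+2m.
\end{gather*}
Then $X_0+X=2Y_R$ and $X+X_1=2Y_{R'}$ exactly.
Also $X-z$ and $z'-z$ lie in $S(\delta^2)$, so the intervals belonging to different short waves stay separated and keep their order.
The lens condition says that $Y_L=X$ at $z''=(z+z')/2$.
On substitution it becomes
\[
\mu_0(X)=\kappa X+E,\qquad E=\tfrac12\bigl(o+o'-X_0-(1-2\kappa)X_1\bigr)-o''-4m.
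\]
As a function of $X$, we have $E\in S(\delta^2)$ with bounds independent of $\kappa$.
Cut $E$ off smoothly between $|u|=\Lambda/2+2$ and $|u|=\Lambda/2+3$.
Let $\mu_0$ be $\kappa B$ plus the sum of these functions over the short waves routed through $L$.
They are supported where $B(x)=x$.
Now choose $\kappa\lesssim\delta^2$ to be at least $\delta^2$ and at least twice the largest magnitude of their derivatives.
Then $\mu_0$ is nondecreasing, it has the prescribed total mass, and $\sqrt{\mu_0'}\in S(\delta)$.

The long waves have amplitudes $a$ and $a\,(dz/dz')^{1/2}$.
Give the echo the amplitude
\[
\tilde\chi\,(a^2+\delta^4)^{1/2}(dz/dz')^{1/2}=\tilde\chi\,\bigl(\tfrac13\,dX_1/dz'\bigr)^{1/2},
\]
where the cutoff $\tilde\chi$ is $1$ on the support of $a$ and vanishes for $|u|\ge\Lambda/2+2$.
By \eqref{tame}, the derivatives of $a^2+\delta^4$ are $\lesssim a^2+\delta^4$, and $\tilde\chi(a^2+\delta^4)^{1/2}-a\in S(\delta^2)$.
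This gives \eqref{mirror}, and shows that Lemma \ref{stationary} applies to the echo.
Its transform has magnitude $\approx\tilde\chi$.
This equals the indicator of the reserved interval outside two intervals of length $\lesssim\delta^4$.
\end{proof}

\subsection{Pumps}

The ripples of a pump need not close up ray by ray.
It is enough that the curve they trace should return to itself, and it may slide along itself by about $\delta$.

\begin{lemma}\label{pump}
The ripple on the first lens of each pump, with the mass just chosen, extends to four ripples that satisfy the lens and mirror conditions.
\end{lemma}

\begin{proof}
Let $c_i$ be the slope of $L_i$, and write the time on $L_i$ as its base time plus $\zeta_i/c_i$.
We parametrize everything by $\zeta=\zeta_1\in[1/(40J),3/4]$.
All eight long waves are given the same accumulated mass $m(\zeta)$, which is prescribed on $L_1$.
Here $\sqrt{m'}\in S(\delta)$ is supported in $[1/(20J),1/2]$.
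Let $z_{i-1}(\zeta)$ and $z_i(\zeta)$ be the frequencies of the two waves of $L_i$, so that both $z_0$ and $z_4$ refer to $M_4$.

Put $\rho_i=s/(2c_i)$.
These numbers alternate between $2$ and $-1$, so $\rho_i+\rho_{i+1}=1$.
By \eqref{balance}, the lens conditions and the exact delay conditions at $M_1,M_2,M_3$ read
\begin{align*}
\tfrac12(z_{i-1}+z_i)&=\zeta_i+e_i(\zeta)&&(1\le i\le4),\\
\rho_i\zeta_i+\rho_{i+1}\zeta_{i+1}&=z_i+o_i-2m(\zeta)&&(1\le i\le3).
\end{align*}
The constants $o_i\lesssim\delta^2$ and the functions $e_i\in S(\delta^2)$ are already known: $e_1$ comes from the main delay on $L_1$, and each other $e_i$ is a constant minus $2m$.

Set $z_1=\zeta+y(\zeta)/\rho_1$, with $y\in S(\delta)$ unknown.
The equations determine all the other functions in turn.
Modulo functions in $S(\delta^2)$ that do not depend on $y$, they give
\[
\rho_i(z_i-\zeta_i)\equiv\rho_i(\zeta_i-z_{i-1})\equiv y,\qquad
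z_4-z_0\equiv2y\sum_{i=1}^4\rho_i^{-1}=-2y.
\]
Define $\zeta^*$ by $z_0(\zeta^*)=z_4(\zeta)$.
Then $\zeta^*-\zeta=-2y+e_*$ with $e_*\in S(\delta^2)$.
At this common frequency $z$ of $M_4$, \eqref{balance} gives $s(Y-\frac12)=z+o_4-m(\zeta)-m(\zeta^*)$.
Hence the two delays there satisfy
\[
\tfrac s2(X+\tilde X-2Y)=y(\zeta^*)-y(\zeta)+k_1(\zeta)+k_2(\zeta^*),
\]
with $k_1,k_2\in S(\delta^2)$ independent of $y$.
By Taylor's formula, the right side is $-(y^2)'+k_1+k_2+\mathcal R(y)$ evaluated at $\zeta$, where, with $h=\zeta^*-\zeta$,
\[
\mathcal R(y)=y'e_*+h^2\int_0^1(1-t)y''(\zeta+th)\,dt+h\int_0^1k_2'(\zeta+th)\,dt\in S(\delta^3).
\]
If $y$ changes by an element of $S(\delta^2)$, then $e_*$ changes by an element of $S(\delta^3)$, and so $\mathcal R(y)$ changes by an element of $S(\delta^4)$.

Let $y_1^2\in S(\delta^2)$ be an antiderivative of $k_1+k_2$ with $y_1\ge\delta$, and then put
\[
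y^2=y_1^2+\int_{1/4}^\zeta\mathcal R(y_1),\qquad y>0.
\]
(These steps shrink the parameter interval by $\lesssim\delta$, which is harmless.)
Then $y\in S(\delta)$ and $y-y_1\in S(\delta^2)$.
The defect at $M_4$ is $\mathcal R(y)-\mathcal R(y_1)\in S(\delta^4)$, as required.

The amplitudes agree exactly at $M_1,M_2,M_3$.
At $M_4$ they are $\sqrt{m'/z_4'}$ at $\zeta$ and $\sqrt{m'/z_0'}$ at $\zeta^*$.
These differ by an element of $S(\delta^2)$, since $\sqrt{m'}$, $h$, $z_4'-1$, and $z_0'-1$ all lie in $S(\delta)$.
\end{proof}

We record some consequences of these constructions.
Away from the tips, $Y'-1/s\in S(\delta^2)$.
The delays of short waves and echoes have derivative $o(1)$.
As a function of time, the frequency of a long wave differs from the main frequency $Y^{-1}$ of its lens by the difference of their base frequencies plus an element of $S(\delta)$.
In particular, its delay has derivative $1/c+o(1)$, where $c$ is the slope of the lens.

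\section{Correlation of the resulting sequences}\label{correlation}

We choose the phases in Section \ref{assembly}, prove Theorem \ref{main} in Section \ref{sidelobes}, and prove Theorem \ref{codebook} in Section \ref{books}.

\subsection{Assembling the sequence}\label{assembly}

On the band of a carrier $P$, away from the tips, put
\begin{equation}\label{mainspectrum}
U_r=\bigl(\varrho_r(Y)\,|Y'|\bigr)^{1/2}\,\eta\,e(-N\Theta)\,P_r,\qquad\Theta'=Y.
\end{equation}
Here $\varrho_r$ is $1$ minus the density of $\mu$ if $r$ is in the central fiber, and is $1$ otherwise.
The phase factor $\eta$ is constant near each end of the band, with the value that makes \eqref{mainspectrum} agree with Section \ref{tips}.
Only carriers of slope $\pm1$ or $\pm2$ have ripples, so $U(\omega)$ is perfect by Lemma \ref{reflect}.
By \eqref{balance},
\begin{equation}\label{energy}
\|U\|_2^2=3\,(1-dm_*/d\omega).
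\end{equation}

Let $T_s+4\Lambda\ell\le x\le1-T_s-4\Lambda\ell$.
By the integration by parts in Lemma \ref{window}, we may compute $g_r(x)$ after replacing $U_r$ by \eqref{mainspectrum}, continued past both tips with affine delay and cut off at distance $1$.
Lemma \ref{stationary} then gives
\begin{equation}\label{bulk}
g_r\approx\sqrt{\varrho_r}\,F_r,\qquad F_r(x)=P_r\,\eta(Y^{-1}(x))\,e(N\phi(x)),\qquad\phi'=Y^{-1}.
\end{equation}

Suppose that $\eta$ has been fixed on a lens.
By the lens condition and Lemma \ref{stationary}, we can choose the phase factors of the two long waves of a ripple so that their transforms on the central fiber are
\begin{equation}\label{ripple}
\approx iF_r\,b\,e(\pm N\psi).
\end{equation}
Here $b\in S(\delta)$, the mass density of each wave in time is $b^2$, and $\psi'$ is half the difference of their frequencies.

Suppose next that a pair at a mirror has been fixed, say $A=a\eta_1e(-N\Theta_1)v$ and $\tilde A=\tilde a\eta_2e(-N\Theta_2)v'$, with $\PC_{v,P}=\varsigma\PC_{P,v'}$.
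On an interval containing their supports, we require the phase factor of the mirror to satisfy
\begin{equation}\label{phase}
\eta^2=-\varsigma\,\eta_1\eta_2\,e\bigl(-N(\Theta_1+\Theta_2-2\Theta)\bigr).
\end{equation}
By \eqref{mirror}, the right side is a phase factor, and it is defined on a slightly larger interval.
Different pairs in one band are separated, so these requirements can all be met.

We make the choices in the following order, which involves no circularity.
First fix $\eta$ on all carriers that are not mirrors.
Then fix the ripples and echoes of the routes, the phase factor of an echo being $1$.
Then fix $\eta$ on the carriers $R$ and $R'$, then the ripples of the pumps, and finally $\eta$ on the mirrors of the pumps.

On the central fiber of a lens, put $\theta=\sum2b\cos(2\pi N\psi)$, summed over its ripples.
At most two ripples are present at any time, one from a pump and one from a route.
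Since $\varrho_r=1-2\sum b^2$, the sum of \eqref{bulk} and \eqref{ripple} is $\approx F_r(1-\sum b^2+i\theta)$.
Expand $e^{i\theta}$ to third order.
Up to an error $\lesssim\delta^4$, the difference $F_r\bigl(e^{i\theta}-1+\sum b^2-i\theta\bigr)$ is a sum of $\lesssim1$ terms
\[
F_r\,\tilde b\;e\bigl(N(j_1\psi_1+j_2\psi_2)\bigr).
\]
In each term, either $2\le|j_1|+|j_2|\le3$ and $\tilde b\in S(\delta^2)$, or $|j_1|+|j_2|=1$ and $\tilde b\in S(\delta^3)$.
By Lemma \ref{stationary}, each term is $\approx$ the transform of a wave, which we call {\it faint}.
The delay of a faint wave has derivative $1/c+o(1)$, where $c$ is the slope of the lens.
By Proposition \ref{layout}(iii), faint waves of the first kind lie in spare bands, away from the tips.
Those of the second kind lie in the bands of the mirrors adjacent to the lens.

Let $W$ be the sum of $U$ and all short waves, echoes, long waves, and faint waves, transported into $[0,Q]$.
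Let $h$ be its sequence.

\begin{proposition}\label{modulus}
There is a unimodular sequence $f$ of length $n$ with $\sum_k|f_k-h_k|\lesssim1$.
\end{proposition}

\begin{proof}
There are $\lesssim1$ waves and classes, so it suffices to show that $|\check W_r|$ is $\approx1$ on $[0,1]$ and $\approx0$ elsewhere.
The transform of each weak wave is $\approx0$ off the range of its delay.
Outside $[0,1]$ the claim thus follows from Lemma \ref{window}.
On the windows it follows from \eqref{completed}, and on $[h_r,D]$ from Lemma \ref{route}.
On $[T_s+\Lambda\ell,T_s+4\Lambda\ell]$ it follows from Lemma \ref{window}.
The terminal end is symmetric.
Between the two ends, $\check W_r\approx F_re^{i\theta}$, with $\theta=0$ on fibers that have no ripple.
\end{proof}

\subsection{The peak sidelobe level}\label{sidelobes}

\begin{theorem}\label{main-again}
The sequence $f$ has $\PSL(f)\lesssim1$. Consequently Theorem \ref{main} holds.
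\end{theorem}

\begin{proof}
By Proposition \ref{modulus}, $\AC_{f,f}(t)-\AC_{h,h}(t)\lesssim1$ for every $t$.
We expand $\PC_{W,W}$ in \eqref{parseval} into $\lesssim1$ terms.
Call a term {\it harmless} if it is $\lesssim\delta^4$ pointwise, or if it has the form of the integrand in \eqref{vdc}.
A harmless term contributes $\lesssim1$ to \eqref{parseval} uniformly in $t$, because the factor $e(t\omega/(qQ))$ does not change $\Psi''$.

In a product of two waves, $\Psi''$ is the difference of the derivatives of their delays.
Up to $o(1)$ and a common sign, these derivatives are as follows.
\[
\begin{array}{l|c|c}
\text{band}&\text{main spectrum}&\text{weak waves}\\\hline
R\text{ or }R'&1/2&0,\ 1\\
\text{mirror of a pump}&1/4&1,\ -1/2\\
\text{spare}&1/4&\pm1,\ \pm1/2
\end{array}
\]
No other band contains a weak wave.

{\it Faint waves.}
The product of a faint wave with $U$ has amplitude in $S(\delta^2)$, so it is harmless by the table.
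The product of two faint waves is $\lesssim\delta^4$.
A faint wave meets a weak wave that is not faint only if its own amplitude is in $S(\delta^3)$, and then the product is $\lesssim\delta^4$.

{\it Products of two other weak waves.}
Two distinct such waves overlap only if they form a pair.
Their product has amplitude in $S(\delta^2)$, and their delays have different derivatives in the table, so it is harmless.

{\it Products of a pair with $U$.}
By \eqref{mainspectrum}, $U$ differs from $U_0=|Y'|^{1/2}\eta\,e(-N\Theta)P$ by terms with the same phase and with amplitude in $S(\delta^2)$.
The products of these terms with the pair are harmless.
By \eqref{phase},
\[
\PC_{A,U_0}+\PC_{U_0,\tilde A}=|Y'|^{1/2}(a-\tilde a)\,\eta_1\conj\eta\;e\bigl(-N(\Theta_1-\Theta)\bigr)\PC_{v,P}.
\]
This is harmless, by \eqref{mirror} and the table.
The remaining sum $\PC_{U_0,A}(t)+\PC_{\tilde A,U_0}(t)$ is the conjugate of this expression at $-t$.

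{\it Diagonal terms.}
The vector $U(\omega)$ and all the patterns are perfect, and transport preserves perfection.
The mass density of an echo differs from that of its partner by $\lesssim\delta^4$.
So by \eqref{energy}, the diagonal terms add up to $3(1-\Delta\chi_0)$ if $q\mid t$ and to $0$ otherwise, apart from harmless terms.

Since $3NQ^2=n$, we conclude that
\[
\AC_{f,f}(t)-n\,1_{t=0}+3NQ\Delta\,1_{q\mid t}\int\chi_0(\omega)\,e\Bigl(\frac{t\omega}{qQ}\Bigr)d\omega\lesssim1.
\]
But $\AC_{f,f}(0)=n$, so the case $t=0$ shows that $NQ\Delta\lesssim1$.
Hence $\AC_{f,f}(t)\lesssim1$ for all $t\ne0$.
In other words, $\PSL(f)=O_\epsilon(n^{c\epsilon})$ with $c$ absolute.
Since $\epsilon$ is arbitrarily small, Theorem \ref{main} follows.
\end{proof}

\subsection{Codebooks and finite alphabets}\label{books}

\begin{proof}[Proof of Theorem \ref{codebook}]
Carry out the construction once for each prime $p\equiv1\pmod3$ in $[n^\epsilon,2n^\epsilon]$.
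There are at least $n^{\epsilon/2}$ such primes.

Let $f$ be the sequence belonging to $p$.
Discarding its two ends and its faint waves changes it by $\lesssim\sqrt n$ in $l^1$ norm.
On each class, what remains is $\approx$ a sum of $\lesssim1$ terms $b(k/n)e(N\phi(k/n))$, each on an interval, with $b\in S(1)$ and $\phi''-s\in S(\delta)$.
The second derivative of the phase with respect to $k$ is $\phi''/(48M^2p^2n)$.

Let $f'$ belong to a different prime $p'$, with modulus $q'$.
For any two slopes, $|s/p^2-s'/p'^2|\ge(pp')^{-2}$.
Split $\AC_{f,f'}(t)$ into progressions modulo $qq'$.
This gives $\lesssim1$ exponential sums, and in each the second derivative of the phase is comparable to a number $\rho$ with $1/n\lesssim\rho\lesssim1/n$.
By van der Corput's estimate $O(n\rho^{1/2}+\rho^{-1/2})$ for such sums \cite[Theorem 2.2]{GK} and partial summation, $\PCC(f,f')\lesssim\sqrt n$.
In particular the sequences are distinct.
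Together with Theorem \ref{main-again}, this proves the first assertion after $\epsilon$ is rescaled.

Now let $m\ge3$.
The point $\cos(\pi/m)f_k$ lies in the triangle spanned by the $m$th root of unity nearest to $f_k$ and its two neighbors.
Independently for each term of each sequence, replace $f_k$ by a random vertex of this triangle with mean $\cos(\pi/m)f_k$.
Every crosscorrelation and every off-peak autocorrelation then has mean $\cos^2(\pi/m)$ times its former value.
Each of its summands is within $O(1/m)$ of its own mean.
The summands are independent for a crosscorrelation.
For an autocorrelation at shift $t>0$, they form two independent families, according to the parity of $\lfloor k/t\rfloor$.
By Hoeffding's inequality and a union bound, there is an outcome in which all deviations are $O(\sqrt{n\log n}/m)$.
\end{proof}

\end{document}
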